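\documentclass[aps,pra,reprint,twocolumn,longbibliography]{revtex4-2}
\usepackage{amssymb,amsfonts,amsmath,amsthm,braket,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{corollary*}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\Smax}{S_{\max}}

\begin{document}

\title{Symmetries and the Limits of Synchronization Blockade}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In a synchronization blockade, the coherences of a driven limit-cycle oscillator cancel in its phase distribution. This is known to be impossible for an $N$-level system with $SU(N)$ coherent states. In this manuscript, we determine how far the cancellation can go for every irreducible subgroup of $SU(N)$, for arbitrary phase-symmetric dissipation and a drive from the Lie algebra of the subgroup. We prove that the blockade of a spin $j$ is never exact: the phase distribution of its steady state is uniform only if that state is maximally mixed. The synchronization measure appears at order at most $2j$ in the drive strength, and we construct limit cycles that reach this order for every $j$. For every group other than the spin groups and $SU(N)$, we construct a limit cycle that is exactly blockaded at all drive strengths.
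\end{abstract}
\maketitle

The synchronization of quantum limit cycles was studied early on in van der Pol oscillators \cite{lee2013,walter2014} and later in systems with a few levels \cite{roulet2018,koppenhofer2019}, where it has been observed experimentally \cite{laskar2020,krithika2022}. A recent review is Ref.~\cite{review2026}. In few-level systems the phase distribution is a linear function of the coherences, and different coherences can cancel in it. This effect is the \textit{interference blockade} of synchronization \cite{koppenhofer2019}. It is distinct from the blockade caused by frequency shifts in coupled anharmonic oscillators \cite{lorch2017}.

Solanki, Mehdi, Hajdu\v{s}ek and Vinjanampathy related the interference blockade to symmetry \cite{solanki2023}. They proved that when the coherent states of an $N$-level system are those of the full group $SU(N)$, a uniform phase distribution forces a diagonal density matrix. Blockade therefore requires a proper subgroup. Their theorem concerns states and makes no use of the master equation. It does not say which subgroups support a blockade in a steady state, or how complete that blockade can be.

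What is known for subgroups comes from particular models. Cancellation at first order in a semiclassical drive was found for spin 1 \cite{koppenhofer2019} and for larger spins \cite{tan2022,solanki2023}, with a residual signal from higher orders. Kehrer, Nadolny and Bruder showed that for a spin 1 with balanced gain and damping, the first harmonic of the phase distribution stays blocked at strong drive while the second harmonic appears at second order \cite{kehrer2024}. In coupled systems, anisotropic \cite{dai2025} and nonreciprocal \cite{kehrer2025} interactions provide further mechanisms. To our knowledge, it has remained open whether a better choice of dissipators can remove the residual signal of a driven spin.

In this manuscript, we answer this question and classify all irreducible symmetry groups by the deepest blockade they allow. The no-blockade theorem extends from $SU(N)$ to the steady states of all semiclassically driven spins, with any phase-symmetric dissipation and at any drive strength. The residual signal of a spin $j$ can be pushed to order $2j$ in the drive and no further. These are the only obstructions, since every remaining group supports an exact blockade.

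Section~\ref{sec:measure} introduces the synchronization measure and the order of a blockade. Section~\ref{sec:blockade} contains the main theorems and their proofs. In Section~\ref{sec:examples} we give examples, including the optimal limit cycles for spins. Section~\ref{sec:comparison} compares the phase-space measure with the $l_1$ norm of coherence, and Section~\ref{sec:discussion} lists open questions.

\section{Synchronization Measure}
\label{sec:measure}

Let $\mathcal{H}\subseteq SU(N)$, $N\geq2$, be a compact connected group that acts irreducibly on $\mathbb{C}^N$. Irreducibility ensures that its coherent states resolve the identity \cite{perelomov1986}. The free phases $\vec\phi$ parametrize a maximal torus $U_\phi=e^{-i\vec\phi\cdot\vec h}$ of $\mathcal{H}$. We work in a joint eigenbasis $\ket{a}$ of the generators $\vec h$, whose eigenvalues $\mu_a$ are the weights.

We call the span of the operators $\ket{a}\!\bra{b}$ with $\mu_a-\mu_b=q$ the \textit{band} $q$, and write $X_q$ for the component of an operator $X$ in that band. Band zero is the part that is invariant under phase rotations. The other bands hold the coherences relevant to synchronization.

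Write the coherent states as $U_\phi\ket{\theta}$, where $\theta$ collects the parameters other than the free phases. Integrating the Husimi function over $\theta$ gives the measure used in Refs.~\cite{roulet2018,solanki2023},
\begin{equation}
S(\vec\phi)=\Tr\big(\rho\,U_\phi ZU_\phi^\dagger\big)-1=\sum_{q\neq0}s_q\,e^{iq\cdot\vec\phi},
\label{eq:S}
\end{equation}
with
\begin{equation}
s_q=\Tr(Z\rho_q),\qquad Z\propto\int d\Omega_\theta\ket{\theta}\!\bra{\theta}.
\end{equation}
The resolution of the identity fixes $Z_0=\id$. We have rescaled $S$ so that the uniform distribution has density one. Let $\Smax=\max_\phi S(\vec\phi)$. The function $\Smax-S$ is nonnegative and has mean $\Smax$, so its Fourier coefficients obey
\begin{equation}
|s_q|\leq\Smax\qquad(q\neq0).
\label{eq:fourier}
\end{equation}

Two families of groups play a special role. The first is $SU(N)$ itself. The second consists of the \textit{spin groups}, generated by the operators $J_\pm,J_z$ of a spin $j$ with $N=2j+1$. In both cases all matrix elements of $Z$ are strictly positive (see Appendix~\ref{app:Z}). For the other groups, our results hold whatever the form of $Z$.

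For the dynamics we use the framework of Ref.~\cite{koppenhofer2019}. In the frame rotating with the drive,
\begin{equation}
\dot\rho=\mathcal{L}\rho-i\varepsilon[V,\rho].
\label{eq:master}
\end{equation}
The \textit{limit cycle} $\mathcal{L}$ is any Lindblad generator that commutes with phase rotations and has a unique steady state $\sigma$. It may contain detunings, anharmonicities, gain, damping and dephasing. Phase symmetry means that $\mathcal{L}$ maps each band into itself, and uniqueness places $\sigma$ in band zero.

The drive $V$ is Hermitian and has no component in band zero. We call it \textit{semiclassical} if it belongs to the Lie algebra of $\mathcal{H}$. For a spin this is the usual signal $V=vJ_++v^*J_-$. We assume $[V,\sigma]\neq0$, since otherwise $\sigma$ remains stationary and the drive has no effect.

Because its steady state is unique, $\mathcal{L}$ is invertible on traceless operators. For small $\varepsilon$ the steady state of Eq.~(\ref{eq:master}) is then a convergent series $\rho=\sum_p\varepsilon^p\rho^{(p)}$ with
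\begin{equation}
\rho^{(0)}=\sigma,\qquad \rho^{(p)}=i\mathcal{L}^{-1}[V,\rho^{(p-1)}].
\label{eq:series}
\end{equation}
The term $\rho^{(1)}$ is nonzero and has no component in band zero. Coherences are thus always created at first order.

We define the \textit{order} of the pair $(\mathcal{L},V)$ as the lowest power of $\varepsilon$ that occurs in $S(\vec\phi)$, and call it infinite if no power occurs. Order one is ordinary entrainment, and any higher order is a blockade. A steady state is \textit{exactly blockaded} if $S\equiv0$ although $\rho\neq\rho_0$.

\section{Synchronization Blockade}
\label{sec:blockade}

Our main result is the following classification.

\begin{theorem}\label{thm:main}
Let $\mathcal{H}\subseteq SU(N)$ be compact, connected and irreducible. The largest order attained by a limit cycle under a semiclassical drive is
\begin{equation}
p_{\max}=\begin{cases}
1 & \text{if }\mathcal{H}=SU(N),\\
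N-1 & \text{if $\mathcal{H}$ is a spin group},\\
\infty & \text{otherwise}.
\end{cases}
\end{equation}
In the first two cases, no steady state under a semiclassical drive is exactly blockaded. In the third case, there are a limit cycle and a semiclassical drive whose steady state is exactly blockaded for every $\varepsilon\neq0$.
\end{theorem}

The first case is the theorem of Ref.~\cite{solanki2023}. The second rests on a bound that holds at all drive strengths. A rotation about the $z$ axis and a rescaling of $\varepsilon$ bring the drive of a spin to the form $V=J_++J_-$. We write $\|X\|$ for the Hilbert--Schmidt norm and $\|\mathcal{L}\|$ for the norm it induces.

\begin{theorem}\label{thm:spin}
For each $N$ there is a constant $c_N>0$ with the following property. Let $\rho$ be a steady state of a spin with $N$ levels, any limit cycle $\mathcal{L}$, drive $V=J_++J_-$ and $\varepsilon\neq0$. With $\eta=|\varepsilon|/(|\varepsilon|+\|\mathcal{L}\|)$,
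\begin{align}
\Smax&\geq c_N\,\eta^{N-2}\,\|\rho-\rho_0\|,\label{eq:bound1}\\
\Smax&\geq c_N\,\eta^{N-1}\,\|\rho-\id/N\|.\label{eq:bound2}
\end{align}
In particular, $S\equiv0$ only if $\rho=\id/N$. Neither exponent can be lowered.
\end{theorem}

\emph{Proof of Theorem~\ref{thm:spin}:} Set $n=N-1=2j$ and label the levels by $m=0,\ldots,n$, so that
\begin{equation}
J_+\ket{m}=\sqrt{(m+1)(n-m)}\,\ket{m+1}.
\end{equation}
For $0\leq k\leq n$, every operator in band $k$ can be written as $X=J_+^k\,y$, where $y$ is diagonal with entries $y(m)$, $0\leq m\leq n-k$. Acting on $\ket{m}$ shows that
\begin{equation}
[J_+,J_+^ky]=J_+^{k+1}y',\quad y'(m)=y(m)-y(m+1).
\label{eq:raise}
\end{equation}
Hence the only operators in band $k$ that commute with $J_+$ are the multiples of $J_+^k$. This is the familiar highest-weight property of spherical tensors. The entries of $J_+^k$ are nonnegative and those of $Z$ are positive, so $\Tr(ZJ_+^k)>0$.

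It follows that $\|[J_+,X]\|+|\Tr(ZX)|$ is a norm on band $k$. All norms in finite dimension are equivalent, so there is a constant $K$, depending only on $N$, such that
\begin{equation}
\|X\|\leq K\big(\|[J_+,X]\|+|\Tr(ZX)|\big)
\label{eq:norm}
\end{equation}
on each of the bands $0,\ldots,n$.

Now take the component of the steady-state equation in band $k+1$,
\begin{equation}
\mathcal{L}\rho_{k+1}=i\varepsilon\big([J_+,\rho_k]+[J_-,\rho_{k+2}]\big).
\label{eq:band}
\end{equation}
Let $x_0=\|\rho_0-\id/N\|$ and $x_k=\|\rho_k\|$ for $k\geq1$, with $x_k=0$ for $k>n$. The operator norm of $J_-$ is at most $N/2$, and $\|\mathcal{L}\|/|\varepsilon|\leq\eta^{-1}$. Equation~(\ref{eq:band}) therefore gives
\begin{equation}
\|[J_+,\rho_k]\|\leq\eta^{-1}x_{k+1}+Nx_{k+2}.
\end{equation}
We apply Eq.~(\ref{eq:norm}) to $X=\rho_k$ for $k\geq1$, using Eq.~(\ref{eq:fourier}), and to $X=\rho_0-\id/N$, for which $\Tr(ZX)=0$. The result is
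\begin{equation}
x_k\leq K\big(\Smax+\eta^{-1}x_{k+1}+Nx_{k+2}\big).
\end{equation}
Since $\eta\leq1$, induction downwards from $k=n$ yields $x_k\leq C\eta^{k-n}\Smax$, with $C$ depending only on $N$. The identities $\|\rho-\rho_0\|^2=2\sum_{k\geq1}x_k^2$ and $\|\rho-\id/N\|^2=x_0^2+\|\rho-\rho_0\|^2$ now give Eqs.~(\ref{eq:bound1}) and (\ref{eq:bound2}).

Section~\ref{sec:optimal} and Appendix~\ref{app:optimal} provide a fixed limit cycle of order exactly $N-1$. As $\varepsilon\to0$, it has $\Smax=O(\varepsilon^{N-1})$, while $\eta$ and $\|\rho-\rho_0\|$ scale as $|\varepsilon|$ and $\|\rho-\id/N\|$ has a nonzero limit. Both exponents are therefore optimal. \hfill$\square$

The mechanism is that the outermost nonzero band of $\rho$ must commute with the raising part of the drive, or else it would feed the next band. Its coherences then all have the same phase and cannot cancel.

The same argument excludes a transient blockade, even if $\mathcal{L}$ and $\varepsilon$ depend on time. Suppose that $S\equiv0$ and $\varepsilon\neq0$ throughout a time interval, and let $k$ be the highest band of $\rho-\id/N$ that does not vanish identically there. The equation of motion for band $k+1$ reduces to $[J_+,\rho_k]=0$. Equation~(\ref{eq:norm}) then shows that band $k$ of $\rho-\id/N$ vanishes as well, so $\rho=\id/N$ on the whole interval.

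To treat the remaining groups, recall that each root $\alpha$ of $\mathcal{H}$ defines an $\mathfrak{su}(2)$ subalgebra $J^\alpha_\pm,J^\alpha_z$, with $J_+^\alpha$ in band $\alpha$ \cite{hall2015}. Under this subalgebra, $\mathbb{C}^N$ splits into orthogonal multiplets spanned by weight vectors. We call a multiplet of dimension at least two an \textit{$\alpha$-ladder}. The following fact is proved in Appendix~\ref{app:lemma}.

\begin{lemma*}
If $\mathcal{H}$ is neither $SU(N)$ nor a spin group, then it has a root $\alpha$ with at least two $\alpha$-ladders.
\end{lemma*}

\emph{Proof of Theorem~\ref{thm:main}:} For $\mathcal{H}=SU(N)$ we follow Ref.~\cite{solanki2023}. Each band $q\neq0$ contains a single matrix element and $Z$ has no zero entries, so $s_q=0$ implies $\rho_q=0$. There is thus no exact blockade, and the nonzero term $\rho^{(1)}$ makes the order equal to one.

For a spin group, Eq.~(\ref{eq:bound1}) excludes an exact blockade. The assumption $[V,\sigma]\neq0$ implies $\sigma\neq\id/N$. By Eq.~(\ref{eq:bound2}), $\Smax$ is then bounded below by a positive multiple of $|\varepsilon|^{N-1}$ for small $\varepsilon$, so the order is at most $N-1$. The limit cycle of Section~\ref{sec:optimal} attains this value.

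For any other group, take the root $\alpha$ given by the Lemma, and let $P_1,P_2$ project onto two $\alpha$-ladders. For $a=1,2$, define $K^a_\pm=J^\alpha_\pm P_a$ and $K^a_z=J^\alpha_zP_a$. We choose the drive $V=J^\alpha_++J^\alpha_-$ and the limit cycle
\begin{align}
\mathcal{L}\rho&=-i\Delta[K^1_z-K^2_z,\rho]+\gamma(\sigma\Tr\rho-\rho),\label{eq:reset}\\
\sigma&=\id/N+c_1K^1_z+c_2K^2_z.
\end{align}
Here $\gamma>0$, and the real numbers $c_1,c_2$ are small enough that $\sigma\geq0$. The last term of Eq.~(\ref{eq:reset}) resets the system to $\sigma$. It is a phase-symmetric Lindblad dissipator, with jump operators $\sqrt{\gamma\sigma_{bb}}\ket{b}\!\bra{b'}$ in a weight basis that diagonalizes $\sigma$. It damps every traceless operator at rate $\gamma$, so the steady state is unique for all $\varepsilon$.

We insert into Eq.~(\ref{eq:master}) the ansatz
\begin{equation}
\rho=\id/N+\sum_{a=1,2}\big(f_aK^a_z+u_aK^a_++u_a^*K^a_-\big).
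\end{equation}
With $\Delta_1=\Delta$ and $\Delta_2=-\Delta$, the $\mathfrak{su}(2)$ commutation relations reduce stationarity to the Bloch equations
\begin{equation}
(\gamma+i\Delta_a)u_a=i\varepsilon f_a,\qquad \gamma(c_a-f_a)=4\varepsilon\,\mathrm{Im}\,u_a.
\end{equation}
Their solution has
\begin{equation}
u_a=\frac{i\varepsilon c_a(\gamma-i\Delta_a)}{\gamma^2+\Delta^2+4\varepsilon^2}.
\label{eq:u}
\end{equation}
The only coherences lie in the bands $\pm\alpha$, and $s_\alpha=u_1z_1+u_2z_2$ with $z_a=\Tr(ZK^a_+)$. Both ladders saturate with the same denominator. Therefore $S\equiv0$ for all $\varepsilon$ as soon as
\begin{equation}
c_1z_1(\gamma-i\Delta)+c_2z_2(\gamma+i\Delta)=0.
\label{eq:condition}
\end{equation}

It remains to solve this equation with real $(c_1,c_2)\neq(0,0)$. If some $z_a$ vanishes, we set the other coefficient to zero. Otherwise, the argument of $(\gamma+i\Delta)/(\gamma-i\Delta)$ covers $(-\pi,\pi)$ as $\Delta$ varies. We can therefore make the ratio of $z_1(\gamma-i\Delta)$ and $z_2(\gamma+i\Delta)$ real, and then solve for $c_1/c_2$. When $Z$ is real we may take $\Delta=0$. By Eq.~(\ref{eq:u}), the coherences are nonzero for every $\varepsilon\neq0$. \hfill$\square$

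The restriction to semiclassical drives is essential for spins. Removing it gives a converse to the theorem of Ref.~\cite{solanki2023}.

\begin{corollary*}
If arbitrary drives are allowed, an irreducible group $\mathcal{H}$ supports an exactly blockaded steady state if and only if $\mathcal{H}\neq SU(N)$.
\end{corollary*}

\emph{Proof:} The argument for $SU(N)$ did not use the form of $V$, so only the spin groups with $N\geq3$ remain. The construction above requires only two $\mathfrak{su}(2)$ ladders on orthogonal subspaces, with raising operators in the same band and a drive that acts on each as $K^a_++K^a_-$. For $N\geq4$ we take $K^1_+=\ket{1}\!\bra{0}$ and $K^2_+=\ket{3}\!\bra{2}$. For $N=3$ the single ladder $K^1_+=\sqrt2(\ket{1}\!\bra{0}-\ket{2}\!\bra{1})$ suffices, because $Z_{01}=Z_{12}$ gives $z_1=0$. \hfill$\square$

\section{Examples}
\label{sec:examples}

We first revisit the spin-1 blockade. We then present the optimal limit cycle for an arbitrary spin, and close with an exactly blockaded six-level system.

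\subsection{Residual signal of a spin 1}

For $N=3$, band two is spanned by $\ket{2}\!\bra{0}$, on which any limit cycle acts as multiplication by a number $\lambda\neq0$. Equation~(\ref{eq:band}) with $k=1$ reads
\begin{equation}
\lambda\rho_{20}=\sqrt2\,i\varepsilon(\rho_{10}-\rho_{21}).
\end{equation}
The first harmonic is blocked when $\rho_{21}=-\rho_{10}$ \cite{koppenhofer2019,solanki2023}. Since $Z_{02}=1/2$, the second harmonic is then
\begin{equation}
s_2=\sqrt2\,i\varepsilon\rho_{10}/\lambda.
\end{equation}
The coherences that cancel in the first harmonic add in the source of the second. The two-peaked distribution found for balanced gain and damping \cite{koppenhofer2019,kehrer2024} is thus a property of every spin-1 limit cycle whose first harmonic is blocked by interference.

\subsection{Blockade of order $2j$ for a spin $j$}
\label{sec:optimal}

For larger spins, many more terms must cancel to reach the bound of Theorem~\ref{thm:main}, since the harmonic $k$ can contribute at each of the orders $k,k+2,k+4,\ldots$. A single choice of populations removes all terms below order $2j$. Consider
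\begin{equation}
\mathcal{L}\rho=-i\Delta[J_z,\rho]+\gamma(\sigma\Tr\rho-\rho),\quad \sigma=\frac{\id}{N}+\delta\,w,
\label{eq:optimalL}
\end{equation}
where $w$ is diagonal with entries
\begin{equation}
w(m)=\frac{(-1)^m}{\Gamma(2+\mu)\,\Gamma(2-\mu)},\qquad\mu=m-j.
\label{eq:w}
\end{equation}
Here $\mu$ is the magnetic quantum number, and $\delta\neq0$ is any real number for which $\sigma\geq0$.

For integer $j$, the entries of $w$ are proportional to $(1,-2,1)$ on the three central levels and vanish elsewhere. For half-integer $j$, the reflection formula gives $w\propto1/[\mu(1-\mu^2)]$. In both cases $w$ is traceless and not constant.

In Appendix~\ref{app:optimal} we prove that, for $V=J_++J_-$ and every detuning $\Delta$,
\begin{equation}
S(\phi)=O(\varepsilon^{2j}),
\label{eq:order}
\end{equation}
and that the highest harmonic is
\begin{equation}
s_{2j}=\delta\,\frac{(2j+2)!}{2(j+1)^2}\prod_{k=1}^{2j}\frac{-i\varepsilon}{\gamma+ik\Delta}+O(\varepsilon^{2j+2}).
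\label{eq:top}
\end{equation}
The order is therefore exactly $2j$. A spin 3, for example, develops coherences at first order in the drive but shows no phase preference before sixth order.

\subsection{Exact blockade for $\mathcal{H}=SU(3)\subset SU(6)$}

Consider two bosons in three modes $b_1,b_2,b_3$, driven by $V=b_1^\dagger b_2+b_2^\dagger b_1$. The states with the third mode empty form a triplet, onto which $P_1$ projects. Those with one boson in the third mode form a doublet, onto which $P_2$ projects. Equation~(\ref{eq:Z}) gives $z_1=3\pi/4$ and $z_2=\pi/4$. Condition~(\ref{eq:condition}) is then met by $\Delta=0$ and
\begin{equation}
\sigma=\frac{\id}{6}+c\,(K^1_z-3K^2_z),\qquad0<|c|\leq\frac19.
\end{equation}
The steady-state coherences are
\begin{equation}
u_1=-\frac{u_2}{3}=\frac{ic\,\varepsilon\gamma}{\gamma^2+4\varepsilon^2},
\end{equation}
and the joint distribution of the two free phases is uniform for every $\varepsilon$.

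Two ladders need at least four levels, so no system with $N\leq3$ can be exactly blockaded by a semiclassical drive. The value $N=4$ is reached by two qubits with $\mathcal{H}=SU(2)\otimes SU(2)$ and a drive on the first qubit. The two ladders are then labelled by the state of the second qubit.

\section{Comparison with Coherence-Based Measures}
\label{sec:comparison}

Information-theoretic measures quantify synchronization by the distance from a set of limit-cycle states \cite{jaseem2020}. For diagonal limit-cycle states, one such measure is the $l_1$ norm of coherence, $C_{l_1}=\sum_{a\neq b}|\rho_{ab}|$. Reference~\cite{solanki2023} proposed that for a proper subgroup the set should be enlarged to include coherent density matrices with $S\equiv0$. A similar proposal for coupled oscillators appears in Ref.~\cite{kumar2025}. Our theorems show when a steady state can lie among these additional states.

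The matrix $Z$ is positive semidefinite with unit diagonal, so $|Z_{ab}|\leq1$ and $\Smax\leq C_{l_1}$. For $SU(N)$, a bound of this kind appears in Ref.~\cite{murtadho2023}. For a spin we also have $C_{l_1}\leq N\|\rho-\rho_0\|$. Every steady state under a semiclassical drive therefore obeys
\begin{equation}
\frac{c_N}{N}\,\eta^{N-2}\,C_{l_1}\leq\Smax\leq C_{l_1}.
\end{equation}
The two measures vanish on the same steady states, just as they do for $SU(N)$. They can still differ greatly in size, since their ratio scales as $|\varepsilon|^{N-2}$ for the limit cycle of Eq.~(\ref{eq:optimalL}).

For every other group, the steady states constructed in Theorem~\ref{thm:main} have $C_{l_1}>0$ and $\Smax=0$. These are precisely the groups for which a semiclassical drive can make the two measures disagree on whether the system is synchronized at all.

\section{Discussion}
\label{sec:discussion}

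We have classified the irreducible symmetry groups of an $N$-level oscillator by the deepest blockade that a semiclassical drive allows. The largest order is one for $SU(N)$, $N-1$ for a spin, and infinite for all other groups. Spins, which provide the standard examples of interference blockade, are thus the only proper irreducible subgroups for which it must remain incomplete.

The proof of the lower bounds for spins uses only three properties. The generator preserves the bands, the drive connects each level to the next with a positive amplitude, and $Z$ has positive entries. With a different constant, Eqs.~(\ref{eq:bound1}) and (\ref{eq:bound2}) therefore also hold for a truncated harmonic oscillator, and for the canonical phase distribution in place of the Husimi marginal.

Our results concern the full phase distribution of one driven system. They do not constrain the relative phase of coupled oscillators, or drives outside the Lie algebra such as the quadratic drive considered in Ref.~\cite{solanki2023}. We have not optimized the constant $c_N$. The optimal limit cycles are mixed states stabilized by reset dissipation, and it would be useful to know which orders can be reached with transitions between neighboring levels only. It also remains open whether an untruncated oscillator, whose density matrix need not have an outermost band, can be exactly blockaded by a linear drive.

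\appendix

\section{Matrix Elements of $Z$}
\label{app:Z}

All explicit cases in the main text consist of $M$ bosons in $d$ modes with $\mathcal{H}$ generated by $\mathfrak{su}(d)$. The full group is the case $M=1$, $d=N$, and a spin $j$ is the case $M=2j$, $d=2$. In the basis of occupation numbers $\vec\ell$,
\begin{equation}
\braket{\vec\ell|\theta}=\sqrt{M!}\,\prod_{i=1}^d\frac{r_i^{\ell_i}}{\sqrt{\ell_i!}},\qquad r_i\geq0.
\end{equation}
The invariant measure makes $(r_1^2,\ldots,r_d^2)$ uniform on the simplex, and $Z$ is $N=\binom{M+d-1}{M}$ times the average of $\ket{\theta}\!\bra{\theta}$. The Dirichlet integral gives
\begin{equation}
Z_{\vec\ell\,\vec\ell'}=\prod_{i=1}^d\frac{\Gamma\big(1+\tfrac12(\ell_i+\ell_i')\big)}{\sqrt{\ell_i!\,\ell_i'!}}>0.
\label{eq:Z}
\end{equation}
For $SU(N)$ all off-diagonal entries equal $\pi/4$. For a spin, $\vec\ell=(m,n-m)$, and Eq.~(\ref{eq:Z}) is the expression given in Refs.~\cite{tan2022,kehrer2024}. We combine it with
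\begin{equation}
\bra{m+k}J_+^k\ket{m}=\sqrt{\frac{(m+k)!\,(n-m)!}{m!\,(n-m-k)!}}
\end{equation}
to obtain
\begin{equation}
\Tr(ZJ_+^ky)=\sum_{m=0}^{n-k}\frac{\Gamma(1+m+\frac k2)\,\Gamma(1+n-m-\frac k2)}{m!\,(n-k-m)!}\,y(m).
\label{eq:weights}
\end{equation}

\section{Proof of the Lemma}
\label{app:lemma}

By Schur's lemma the center of $\mathcal{H}$ consists of scalars of determinant one, so it is finite and $\mathcal{H}$ is semisimple. Each root has at least one ladder, because $J^\alpha_+\neq0$. We assume that each root $\alpha$ has exactly one ladder $W_\alpha$, and show that $\mathcal{H}$ is a spin group or $SU(N)$.

On a vector of weight $\mu$, the operator $J^\alpha_z$ has eigenvalue $(\mu,\alpha)/(\alpha,\alpha)$, and it vanishes on singlets. Hence every vector whose weight satisfies $(\mu,\alpha)\neq0$ lies in $W_\alpha$.

Suppose first that some root $\alpha$ is orthogonal to all roots $\beta\neq\pm\alpha$. Then $\beta\pm\alpha$ is never a root, since it is neither $\pm\alpha$ nor orthogonal to $\alpha$. The $\mathfrak{su}(2)$ subalgebra of $\alpha$ is therefore an ideal, and the complementary ideal commutes with it. This makes $W_\alpha$ invariant under $\mathcal{H}$, so $W_\alpha=\mathbb{C}^N$. The complementary ideal then consists of traceless scalars and is zero. Thus $\mathcal{H}$ is a spin group.

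Otherwise, for every root $\alpha$ there is a root $\beta\neq\pm\alpha$ with $(\alpha,\beta)\neq0$. If $W_\alpha$ had dimension three or more, it would contain vectors of weights $\mu$, $\mu+\alpha$ and $\mu+2\alpha$. These weights have three different inner products with $\beta$, at least two of which are nonzero. The two corresponding vectors lie in $W_\beta$, so their weights differ by a multiple of $\beta$. They also differ by $\alpha$ or $2\alpha$, which is impossible because $\alpha$ and $\beta$ are not proportional.

Every ladder is therefore a doublet. Its two weights are not orthogonal to $\alpha$, so their weight spaces lie in $W_\alpha$ and are one-dimensional. In a weight basis, $J^\alpha_+$ is then a multiple of a single matrix unit $\ket{a}\!\bra{b}$. Join $a$ and $b$ by an edge for each root. The span of a connected component of this graph is invariant under $\mathcal{H}$, so the graph is connected. Commutators along its paths produce every $\ket{a}\!\bra{b}$ with $a\neq b$. These operators generate $\mathfrak{sl}(N,\mathbb{C})$, and hence $\mathcal{H}=SU(N)$.

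\section{Order of the Optimal Limit Cycle}
\label{app:optimal}

We prove Eqs.~(\ref{eq:order}) and (\ref{eq:top}) with a family of operators on which both the drive and the measure act simply. Recall that $n=2j$. For integers $0\leq k\leq n$ and $r\geq0$, let $X_{k,r}=J_+^k\,y_{k,r}$ with
\begin{equation}
y_{k,r}(m)=\frac{(-1)^m}{\Gamma(1+u)\,\Gamma(1+v)},
\end{equation}
where $u=r+k+m-j$ and $v=r+j-m$. As usual, $1/\Gamma$ vanishes at the nonpositive integers. Note that $X_{0,1}=w$. We set $X_{n+1,r}=0$.

\emph{Action of the drive.} The operators satisfy
\begin{equation}
[J_+,X_{k,r}]=(k+2r+1)\,X_{k+1,r}
\label{eq:up}
\end{equation}
and, for $k\geq1$,
\begin{multline}
[J_-,X_{k,r}]=(2r-k+1)\,X_{k-1,r}\\
+(j-r)(j+r+1)(k+2r+1)\,X_{k-1,r+1}.
\label{eq:down}
\end{multline}
The first relation follows from Eq.~(\ref{eq:raise}), because $u+v=k+2r$ and
\begin{equation}
y_{k,r}(m)-y_{k,r}(m+1)=\frac{(-1)^m(1+u+v)}{\Gamma(2+u)\,\Gamma(1+v)}.
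\end{equation}

For the second, acting on $\ket{m}$ gives $[J_-,J_+^ky]=J_+^{k-1}\tilde y$ with
\begin{multline}
\tilde y(m)=(m+k)(n-m-k+1)\,y(m)\\
-m(n-m+1)\,y(m-1)
\end{multline}
for $0\leq m\leq n-k+1$. The two values of $y$ outside its range have vanishing prefactors. Put $v'=v+1$ and $Y=y_{k-1,r+1}(m)$. The recurrence of the Gamma function gives
\begin{gather}
y_{k,r}(m)=v'Y,\qquad y_{k,r}(m-1)=-uY,\nonumber\\
y_{k-1,r}(m)=uv'Y.
\end{gather}
With $c=j-r$ and $A=u+v'=k+2r+1$, we have $m+k=u+c$ and $n-m+1=v'+c$. Therefore
\begin{align}
\tilde y(m)&=\big[(u+c)(v'+c-k)v'+(u+c-k)(v'+c)u\big]Y\nonumber\\
&=\big[(A-2k)\,uv'+cA(A+c-k)\big]Y,
\end{align}
which is Eq.~(\ref{eq:down}).

\emph{Action of the measure.} Equation~(\ref{eq:weights}) becomes
\begin{equation}
\Tr(ZX_{k,r})=\sum_{m=0}^{n-k}(-1)^m\,\frac{g(m)\,g(n-k-m)}{m!\,(n-k-m)!},
\label{eq:trace}
\end{equation}
where
\begin{equation}
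g(m)=\frac{\Gamma(1+m+k/2)}{\Gamma(1+r+k+m-j)}.
\end{equation}
If $n-k$ is odd, the terms $m$ and $n-k-m$ cancel. This is the pairwise interference described in Refs.~\cite{koppenhofer2019,tan2022}.

If $n-k=2t$ is even, the arguments of the two Gamma functions in $g$ differ by the integer $t-r$. For $1\leq r\leq t$, the function $g$ is then a polynomial of degree $t-r$. The sum in Eq.~(\ref{eq:trace}) is proportional to the $2t$-th finite difference of a polynomial of degree $2t-2r<2t$, and it vanishes. In summary, for $r\geq1$,
\begin{equation}
\Tr(ZX_{k,r})=0\quad\text{if $n-k$ is odd or $k+2r\leq n$}.
\label{eq:vanish}
\end{equation}

\emph{Perturbation series.} On traceless operators in band $k$, the generator~(\ref{eq:optimalL}) is multiplication by $-(\gamma+ik\Delta)$. Equation~(\ref{eq:series}) reads
\begin{equation}
\rho^{(p)}_k=\frac{-i}{\gamma+ik\Delta}\Big([J_+,\rho^{(p-1)}_{k-1}]+[J_-,\rho^{(p-1)}_{k+1}]\Big).
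\label{eq:recursion}
\end{equation}
The identity commutes with the drive, so we may start the recursion from $\delta X_{0,1}$ in place of $\sigma$. We claim that for $k\geq0$, the term $\rho^{(p)}_k$ vanishes unless $k\equiv p\pmod2$, and is a linear combination of operators $X_{k,r}$ with
\begin{equation}
r\geq1,\qquad k+2r\leq p+2.
\end{equation}
This holds at $p=0$. By Eqs.~(\ref{eq:up}) and (\ref{eq:down}), each step changes $k$ by one, never lowers $r$, and raises $k+2r$ by at most one. Band zero also receives the term $[J_+,\rho^{(p-1)}_{-1}]=-[J_-,\rho^{(p-1)}_1]^\dagger$. It has the required form because the $X_{0,r}$ are Hermitian. The claim follows by induction.

Now let $p\leq n-1$ and $k\geq1$. If $n-k$ is odd, then $\Tr(Z\rho^{(p)}_k)=0$ by Eq.~(\ref{eq:vanish}). If $n-k$ is even and $\rho^{(p)}_k\neq0$, then $p\equiv n\pmod 2$, so $p\leq n-2$. All contributing operators then have $k+2r\leq n$, and Eq.~(\ref{eq:vanish}) applies again. Negative harmonics are the complex conjugates of positive ones, which proves Eq.~(\ref{eq:order}).

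Finally, band $n$ is first reached at order $n$, by raising at every step. Equations~(\ref{eq:up}) and (\ref{eq:recursion}) give
\begin{equation}
\rho^{(n)}_n=\delta\,\frac{(n+2)!}{2}\prod_{k=1}^{n}\frac{-i}{\gamma+ik\Delta}\;X_{n,1}.
\end{equation}
Equation~(\ref{eq:trace}) gives $\Tr(ZX_{n,1})=1/(j+1)^2$, and $\rho^{(n+1)}_n=0$ by parity. This proves Eq.~(\ref{eq:top}).

\end{document}
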